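\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Evolutionary Minority Game: Bounded Volatility and the Exact Critical Mutation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze rigorously the evolutionary minority game in which each of $N$ agents mutates when a moving average of its payoffs, with response time $T$, drops below a threshold $D$. For $N\ge101$ and $T\to\infty$ there is a sharp transition at $D_c=2^{-2/(N-1)}-1$. If $-1<D<D_c$, the population segregates into one explicit configuration, and its long-run volatility is {\it less than 3} however large $N$ is. Coin tossing gives volatility $N$. If $D>0$, the volatility is at least proportional to $N$ for every $T$. At fixed $T$ and $-1/(2T-1)<D\le1/4$, the agents do worse than coin tossing by a factor that diverges with $N$.
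\end{abstract}
\maketitle

How well can a population share a scarce resource when its members know little more than their own gains and losses? The question arises in markets, in ecology and on congested roads, and the Minority Game \cite{CZ} is its standard setting. An odd number $N$ of agents repeatedly choose one of two rooms, and those in the less crowded room win. In the evolutionary version (EMG) \cite{John}, each agent follows a publicly predicted trend with a probability $p$, its gene, and replaces the gene when its score becomes too low.

Simulations of the EMG show that the genes may segregate toward $p=0$ and $p=1$ \cite{John}, or cluster near $p=1/2$ \cite{HN02}. These effects have been explained by self-consistent \cite{Lo}, thermal \cite{BCP} and adiabatic \cite{Chen} approximations. Hod and Nakar \cite{HN04} replaced the accumulated score by a moving average with response time $T$ and mutation threshold $D$. They found numerically that the gene distribution $P(p)$ can be W-shaped, U-shaped or inverse-U-shaped. They also found that ``patient'' agents (negative $D$) can use the resource better than coin tossers, whereas ``nervous'' ones can use it much worse. To our knowledge, neither a critical threshold nor the attainable efficiency has been derived for this model.

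A volatility that stays bounded as $N$ grows is known for a different rule, in which losers switch rooms with a probability tuned to be of order $1/N$ \cite{RMK}. That rule can approach the minimal volatility, 1. Other efficient rules give the agents the attendance figures \cite{Dhar}. We know of no bounded-volatility result for the EMG.

In this paper we prove that patient agents with a long response time reach a bounded volatility. We compute its limit, the limiting gene distribution and the critical threshold exactly. We also prove that nervous populations are worse than random.

The model is as follows. Let $N=2n+1$, $q_i=2p_i-1$, and $\lambda=1-1/T$ with integer $T\ge2$. In each round the agents independently choose actions $x_i=\pm1$ with means $q_i$, where $+1$ means following the trend. The trend itself plays no further role. With $A=\sum_i x_i$, the payoffs and scores are
\begin{equation}\label{score}
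\Delta_i=-x_i\sgn A,\qquad S_i\to\lambda S_i+\Delta_i/T .
\end{equation}
An agent mutates if $S_i<D$ and it has used its gene for at least $T$ rounds.

Reference \cite{HN04} leaves two details unstated. We draw the new $p$ uniformly from $[0,1]$, which is the rule used in \cite{HN02} (see \cite{Comment}). On mutation the score may be either kept or reset to zero, and our proofs cover both conventions. The initial state is arbitrary, with $|q_i|<1$ and $|S_i|\le1$.

Angular brackets denote any subsequential limit, as $t\to\infty$, of an expectation averaged over the first $t$ rounds. All bounds are uniform in the subsequence and the initial state. The efficiency is $(N-\langle|A|\rangle)/(N-1)$, the volatility is $\sigma^2=\langle A^2\rangle$, and $\nu$ is the mean number of mutations per round. Coin tossing gives $\sigma^2=N$ and $\langle|A|\rangle\simeq\sqrt{2N/\pi}$.

For a fixed gene vector $q$, define the {\it deficit} of agent $i$, and the largest deficit, by
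\begin{equation}
g_i(q)=\E[x_i\sgn A],\qquad G(q)=\max_i g_i(q).
\end{equation}
Agent $i$ wins with probability $(1-g_i)/2$. Since $\sum_i g_i=\E|A|\ge1$, we have $G\ge1/N$. Put
\begin{equation}
\gamma=1-2^{-1/n}.
\end{equation}
Let ${\cal Q}$ be the finite set of gene vectors with $n$ agents at $p=0$ and $n+1$ agents at $p=1-\gamma$, together with their mirror images under $p\to1-p$. Our main result concerns patient agents.

\stm{Theorem 1} {\it Let $N\ge7$ and $-1<D<-\gamma$. Write $d=|D|-\gamma$ and $\Lambda=\ln[NT/(1+D)]$. There is an absolute constant $C$ such that, for all $T\ge2$ and $0<\eta\le d$,
\begin{align}
\langle{\bf 1}\{G>\gamma+\eta\}\rangle&\le e^{CN^2\Lambda^2-T\eta d/2},\label{main}\\
\nu&\le e^{CN^2\Lambda^2-Td^2/2}.\label{rate}
\end{align}
If $N\ge101$, the time-averaged law of $q$ concentrates on ${\cal Q}$ as $T\to\infty$, and}
\begin{equation}\label{limits}
\langle|A|\rangle\to N\gamma,\qquad \sigma^2\to1+(N^2-1)\gamma^2<3 .
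\end{equation}

For large $N$ these limits approach $2\ln2\simeq1.39$ and $1+4\ln^22\simeq2.92$. The inequality $1-e^{-x}\le2x/(2+x)$ gives $\gamma\le2\ln2/(2n+\ln2)$. Hence $N\gamma<1.46$ for $N\ge7$, and $N\gamma<1.4$ for $N\ge101$. At fixed $D$ and large $N$, Eq.~(\ref{main}) with $\eta=1/(2N)$ therefore gives $\langle|A|\rangle<2$ already for $T$ of order $N^3\ln^2N$.

The second theorem covers the other side of the threshold.

\stm{Theorem 2} {\it (a) Let $N\ge101$ and $D>-\gamma$. There is $c(N,D)>0$ such that, for all large $T$, $\nu\ge c/T$ and $P(p)\ge c/N$ throughout $[0,1]$.

(b) For $0<D<1$ and all $N$ and $T$,
\begin{equation}
\sigma^2\ge\frac{2D}{3(2+D)}\,N .
\end{equation}

(c) Fix $T\ge2$ and $-1/(2T-1)<D\le1/4$. There is $c(T,D)>0$ such that $\langle|A|\rangle\ge c\sqrt{N\ln N}$ for all large $N$.}
\medskip

The proof of Theorem 1 compares the time needed to reach a state with the time needed to leave it, as in the theory of stochastic stability \cite{Young}. That theory has been used to design efficient learning rules \cite{MYP}. Wang and Wu \cite{WW} recently showed that a rule with payoff-dependent exploration selects, among approximate Nash equilibria, those that are best for the worst-off player. A similar max-min principle appears here, although the model has no externally imposed exploration rate. We first solve the max-min problem, then construct a route to its solution, and finally estimate the time spent there.

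We begin with two identities. Let $B_i=A-x_i$, $h_i=\PP(B_i=0)$ and $b=\E\sgn A$. Conditioning on $B_i$ gives $g_i=h_i+q_i\E\sgn B_i$ and $b=\E\sgn B_i+q_ih_i$. Thus
\begin{equation}\label{one}
g_i=q_ib+(1-q_i^2)h_i ,
\end{equation}
where the last term is the self-interaction identified in \cite{Lo}. For $i\ne j$, let $B_{ij}=A-x_i-x_j$, which is odd, and $\beta_{ij}=\E\sgn B_{ij}$. Summing over the four values of $(x_i,x_j)$ gives
\begin{align}
g_i&=q_i\beta_{ij}+\Gamma_{ij},\label{two}\\
\Gamma_{ij}&=2p_ip_j\PP(B_{ij}=-1)\nonumber\\
&\quad+2(1-p_i)(1-p_j)\PP(B_{ij}=1).\nonumber
\end{align}
In particular,
\begin{equation}\label{diff}
g_i-g_j=(q_i-q_j)\beta_{ij}.
\end{equation}

\stm{Lemma 1} {\it On ${\cal Q}$ every deficit equals $\gamma$. If $N\ge101$, then $G>\gamma$ everywhere else.}

\prf{Proof} On ${\cal Q}$, an agent with $p=0$ has deficit $1-2(1-\gamma)^{n+1}=\gamma$. For two agents in opposite groups $\beta_{ij}=2(1-\gamma)^n-1=0$, so all deficits agree.

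Now let $n\ge50$ and $G(q)\le\gamma$. We have $\gamma<0.7/n\le0.014$ and $\E|A|<1.4$. As $A$ is odd, $\PP(|A|=1)>0.8$.

We first show that all agents are nearly deterministic. Let $e_i=\min(p_i,1-p_i)$, and let $v_i=(1-g_i)/2>0.493$ be the winning probability. If $B_i\neq0$, agent $i$ wins when it opposes $B_i$ and makes $|A|\ge3$ when it joins $B_i$. If $B_i=0$, it loses. Hence
\[
v_i\le(1-e_i)(1-h_i),\qquad e_i(1-h_i)<0.2 .
\]
Dividing gives $e_i/(1-e_i)<0.406$, so $|q_i|>0.42$. If $b\ne0$, some $q_i$ has the sign of $b$, and Eq.~(\ref{one}) gives $|b|\le\gamma/0.42<0.034$. It follows that $v_i\le(1+|b|)/2<0.52$ for every $i$. When $|A|=1$, either $B_i=0$ or $i$ wins, so $h_i>0.28$. Equation (\ref{one}) now gives $4e_i(1-e_i)<0.048/0.28$, whence $e_i<0.05$.

By mirror symmetry, assume that at least $n+1$ agents have $q_i>0$. Say that an agent {\it errs} when $x_i\ne\sgn q_i$. Suppose there were $n+2$ or more positive agents. Given the actions of the negative agents, $|A|=1$ would require the number of errors among the positive agents to take one of two positive values. A sum of independent Bernoulli variables differs in total variation from the Poisson law of equal mean by at most the largest success probability \cite{BH}. A Poisson law gives mass at most $1/e$ to each positive integer. Thus $\PP(|A|=1)\le2/e+0.05<0.8$, a contradiction. So exactly $n+1$ agents are positive.

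Let $k$ and $j$ be the positive and the negative agent most likely to err, with error probabilities $\epsilon$ and $r$. Let $X$ and $Y$ count the errors of the other $n$ positive and $n-1$ negative agents, so that $B_{kj}=1-2X+2Y$. Write $\beta=\beta_{kj}$, $\Gamma=\Gamma_{kj}$, and
\begin{align*}
P_0&=\PP(X=Y),& P_1&=\PP(X=Y+1),\\
z&=\PP(X<Y),& s&=P_0+z=(1+\beta)/2 .
\end{align*}
Since $q_k>0.9$ and $q_j<-0.9$, Eq.~(\ref{two}) implies
\begin{equation}\label{need}
\gamma\ge\Gamma+0.9|\beta| .
\end{equation}
Hence $0.49<s<0.51$. Conditionally on $x_k+x_j$, the probability of $|A|=1$ is either $P_0+P_1$ or at most $\max(s,1-s)$. Therefore $P_0+P_1>0.8$, and both $P_0$ and $P_1$ lie in $(0.29,0.51)$. This gives
\begin{equation}\label{gam}
\Gamma=2\epsilon P_0+2r[(1-\epsilon)P_1-\epsilon P_0]\ge2\epsilon P_0+0.5\,r .
\end{equation}

Next, fix $Y$ and reveal the terms of $X$ one at a time. Once their sum has reached $Y$, all remaining terms vanish with probability at least $(1-\epsilon)^n$. This argument, and the same one with $X$ and $Y$ exchanged, yield
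\[
P_0\ge(1-\epsilon)^n(1-z),\qquad P_0\ge(1-r)^{n-1}s .
\]
The second inequality gives $z\le0.51\,nr$. In the first we use the tangent bound $x^{1/n}\le(1-\gamma)[1+(2x-1)/n]$ at $x=P_0/(1-z)$. As $2P_0=1+\beta-2z$, the result is
\[
\epsilon\ge\gamma+\frac{(1-\gamma)(z-\beta)}{n(1-z)} .
\]
The number $\alpha=2P_0(1-\gamma)/(1-z)$ lies in $(0.57,2]$, so
\begin{align*}
2\epsilon P_0&\ge\gamma(1+\beta-2z)+\alpha(z-\beta)/n\\
&\ge\gamma-0.06|\beta|-0.83\,z/n\\
&\ge\gamma-0.06|\beta|-0.43\,r .
\end{align*}
With Eqs.~(\ref{need}) and (\ref{gam}), this gives $0\ge0.84|\beta|+0.07\,r$. Thus $\beta=r=0$, $P_0=1/2$ and $\epsilon=\Gamma\le\gamma$. Finally, $1/2=\PP(X=0)$ is a product of $n$ factors, each at least $1-\epsilon\ge2^{-1/n}$. All these inequalities must be equalities, so $q\in{\cal Q}$.\done

Next, we construct a route to ${\cal Q}$. Call an agent {\it worst} if $g_i=G$. A {\it move} gives a worst agent any gene we choose. This is a controlled form of extremal dynamics \cite{BS}.

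\stm{Lemma 2} {\it (a) From any $q\in(-1,1)^N$, $N$ moves lead to a vector with $n+1$ entries $+1$ and $n$ entries $-1$.

(b) From a vector with $n+2$ entries $+1$ and $n-1$ entries $-1$, $n+2$ moves lead into ${\cal Q}$.}

\prf{Proof} (a) Call an agent mixed if $|q_i|<1$. We make the agents pure one by one, keeping the property that some mixed agent $i$ is worst. Let $l$ be another mixed agent. Suppose $\beta_{il}\ge0$, the other case being its mirror image, and move $q_i$ to $-1$. By Eq.~(\ref{diff}), $g_l$ is now at least the common deficit of the agents at $-1$.

Let $k$ be any agent at $+1$. Before the move $g_i\ge g_k$, so $\beta_{ik}\le0$. The new $B_{kl}$ is the old $B_{ik}$ with $x_l$ replaced by $-1$. Hence $\beta_{kl}\le0$ after the move, and $g_l\ge g_k$. The property is preserved.

When $i$ is the last mixed agent, $B_i$ is a fixed even number. If $B_i\ne0$, Eq.~(\ref{diff}) shows that the pure agents on the side of $B_i$ have a larger deficit than $i$. So $B_i=0$, and we move $q_i$ to $+1$.

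(b) Move $n+1$ agents in turn from $+1$ to $1-2\gamma$, and then move the last one from $+1$ to $-1$. We must check that an agent $k$ at $+1$ is worst when $M\le n+1$ agents are mixed. This is clear for $M=0$. Otherwise, let $l$ be mixed or at $-1$. Then $B_{kl}>0$ whenever $M-1$ specified mixed agents other than $l$ all play $+1$. This has probability $(1-\gamma)^{M-1}\ge1/2$, so $\beta_{kl}\ge0$ and $g_k\ge g_l$.\done

Moves alone cannot connect (a) to (b), because a single mixed agent between two equal pure groups is always the only worst agent. We shall cross this gap with two simultaneous mutations.

We now turn to lifetimes, under the assumptions of Theorem 1. Put $m=\lceil T\Lambda\rceil$, $w=2m$ and $\rho=\lambda^w$. Then
\begin{equation}\label{forget}
\lambda^m\le(1+D)/(NT).
\end{equation}
In any $w$ consecutive rounds there are at most $N\lceil w/T\rceil\le3N\Lambda$ mutations. For independent signs $\xi_k$ of mean $-g$, define
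\[
Z=\frac1T\sum_{k=0}^{w-1}\lambda^k\xi_k,\qquad F_\pm(g)=\PP(Z<D\pm\rho),
\]
with $F_\pm(g)=F_\pm(1)$ for $g>1$.

After $w$ rounds the initial score contributes at most $\rho$ in absolute value. A reset can only raise a score, since $D<0$. Coupling an agent's payoffs monotonically with the $\xi_k$ therefore gives two facts, valid from any state.

(L) If its deficit stays at least $g$ until it mutates, it mutates within $w$ rounds with probability at least $F_-(g)$.

(U) If its deficit stays at most $g$ for $w$ rounds, it mutates in the last of them with probability at most $F_+(g)$.

\stm{Lemma 3} {\it For $0\le g<1$, $F_-(g)$ is positive and nondecreasing, and}
\begin{align}
F_+(g+\theta)&\le2wF_-(g)\quad\text{for }0\le\theta\le\frac1{2w},\label{F1}\\
\frac{d}{dg}\ln F_-(g)&\ge T(|D|-g).\label{F2}
\end{align}

\prf{Proof} If $\xi_0=\dots=\xi_{m-1}=-1$, then $Z\le-1+2\lambda^m<D-\rho$, so $F_->0$. In any other string with $Z<D+\rho$, change the first $+1$ to $-1$. This lowers $Z$ by at least $2\lambda^m/T\ge2\rho$ and does not lower the probability of the string. Each image has at most $m$ preimages, so $F_+\le(m+1)F_-$ on $[0,1]$. Replacing $g+\theta$ by $g$ multiplies the probability of each string by at least $(1-\theta)^w\ge1/2$. This proves Eq.~(\ref{F1}).

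Differentiating the product measure, as in the Margulis--Russo formula, gives $(\ln F_-)'=\sum_kc_k/(1-g^2)$, where $c_k=\E[-\xi_k-g\mid Z<D-\rho]$. Each $c_k$ is nonnegative because the event is decreasing in $\xi_k$. Hence $\sum_kc_k\ge\sum_k\lambda^kc_k\ge T(|D|-g)$.\done

\prf{Proof of Theorem 1} Agents may mutate out of the order required by Lemma 2. We handle this with an auxiliary process that carries a {\it plan}, initially equal to the actual gene vector. It follows the true rules, except that a mutating agent draws its $q$ uniformly from an interval of length $\delta=1/(N^2w)$ in $[-1,1]$ containing its planned value. An entry of the plan is changed only when that agent mutates. Unwanted mutations thus nearly restore the old gene. Since $|g_i(q)-g_i(q')|\le\sum_l|q_l-q'_l|$, actual deficits always lie within $N\delta$ of the planned ones.

{\it One move.} Let $i$ be worst in the plan, with deficit $G\ge1/N$. Put $\pi_\pm=F_\pm(G\pm N\delta)$, so that $\pi_+\le2w\pi_-$ by Eq.~(\ref{F1}). Consider the process with the plan held fixed, and divide time into windows $W_k=(kw,(k+1)w]$, $k\ge0$. For $k\ge1$, let $E_k$ be the event that nobody mutates in $(w,kw]$. By (U), $\PP(E_k)\ge1-(k-1)Nw\pi_+$.

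By (L), the event ``$E_k$ holds and $i$ mutates in $W_k$'' has probability at least $\pi_-\PP(E_k)$. These events are disjoint, so their union has probability at least
\[
\pi_-\sum_{k\ge0}(1-kNw\pi_+)_+\ge\frac{\pi_-}{2Nw\pi_+}\ge\frac1{4Nw^2}.
\]
On this union, all mutations up to and including the round of $i$'s first mutation lie in two windows. At that round we change the planned gene of $i$. Thus, whatever the initial scores and ages, a move is completed with at most $6N\Lambda$ mutations with probability at least $1/(4Nw^2)$.

{\it Crossing the gap.} Suppose the plan has $n+1$ entries $+1$ and $n$ entries $-1$. Call the latter agents $H$. With probability at least $1-3wN\delta/2\ge1/2$, every action in the next $3w$ rounds equals its planned value. We work on this event.

Hold the plan for $w$ rounds. The agents in $H$ always win, so their scores are positive from round $T$ on. At the end they are past their trial periods, with scores in $[1-2\rho,1]$. Within $w$ further rounds one of the losers mutates, and we change its planned gene to $-1$.

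The agents in $H$ now always lose, and their scores differ by at most $2\rho$. The first of them falls below $D$ within $m$ rounds. A loss lowers a score $S\ge D$ by $(1+S)/T>2\rho$, so all of them fall below $D$ in that round or the next. Since $n\ge3$, two of them mutate in the same round. At the first such round we change the planned genes of two of them to $+1$. This is the starting point of Lemma 2(b), reached with at most $9N\Lambda$ mutations.

{\it Staying near ${\cal Q}$.} Once the plan is in ${\cal Q}$, hold it fixed and put
\begin{equation}\label{u}
u=\frac1{2NF_+(\gamma+N\delta)}\ge\frac1{4NwF_-(\gamma)} .
\end{equation}
At most $3N\Lambda$ mutations occur in the first $w$ rounds. By (U), with probability at least $1/2$ none occurs in the following $\lfloor u\rfloor$ rounds.

{\it Return to the true process.} The whole route uses at most $2N$ moves and at most $K=\lceil14N^2\Lambda\rceil$ mutations. For each mutation, the true density of the new gene is at least $\delta/2$ times the auxiliary one. So, from any state with all $|q_i|<1$, the true process has at most $K$ mutations in the next $\lceil u\rceil$ rounds with probability at least
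\[
\kappa=\tfrac14(4Nw^2)^{-2N}(\delta/2)^K=e^{-O(N^2\Lambda^2)} .
\]
The condition $|q_i|<1$ holds almost surely at all times.

Cut time into blocks, each ending at its $(K+1)$th round that contains a mutation. Given the past, a block is longer than $u$ with probability at least $\kappa$. At most $t/u+1$ such long blocks can begin by time $t$. The expected number of all blocks begun by time $t$ is therefore at most $(t/u+1)/\kappa$.

A block consists of $K+1$ periods of constant genes. By (L), a period with $G>\gamma+\eta$ has conditional mean length at most $w/F_-(\gamma+\eta)$. Dividing by $t$ and using Eq.~(\ref{u}), we obtain
\begin{align*}
\langle{\bf 1}\{G>\gamma+\eta\}\rangle&\le\frac{4N(K+1)w^2}{\kappa}\,\frac{F_-(\gamma)}{F_-(\gamma+\eta)},\\
\nu&\le\frac{4N^2(K+1)w}{\kappa}\,F_-(\gamma).
\end{align*}
Integrating Eq.~(\ref{F2}) bounds the ratio by $e^{-T\eta d/2}$. The case $\eta=d$ bounds $F_-(\gamma)$ by $e^{-Td^2/2}$. This proves Eqs.~(\ref{main}) and (\ref{rate}).

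For $N\ge101$, Lemma 1 and compactness show that $G-\gamma$ is bounded away from zero outside any neighborhood of ${\cal Q}$. Hence the law of $q$ concentrates on ${\cal Q}$. There $\E|A|=N\gamma$, and $A=\pm(1-2X)$ with $X$ binomial with parameters $n+1$ and $\gamma$. Thus $\E A^2=1+4\E[X(X-1)]=1+(N^2-1)\gamma^2$.\done

Finally, we treat nervous populations.

\prf{Proof of Theorem 2} (a) By Lemma 1, every gene vector has an agent with deficit at least $\gamma$. With the genes held fixed, its score after $L$ rounds has mean at most $-\gamma+2\lambda^L$ and variance at most $1/(2T-1)$. Take $L$ to be a fixed positive integer multiple of $T$ with $2e^{-L/T}\le(D+\gamma)/2$. For large $T$, Chebyshev's inequality shows that some mutation occurs within $L$ rounds with probability at least $1/2$. So $\nu\ge1/(2L)$. Each mutation supplies a uniform gene that is used for at least $T$ rounds, so $P(p)\ge T\nu/N$ as measures.

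(b) The mean fraction of agents in their trial period is $\phi=T\nu/N$. All other agents have $S_i\ge D$, so the mean score is at least $D(1-\phi)-\phi$. The mean payoff is negative, and a reset raises a score by at most 1. Averaging Eq.~(\ref{score}) thus shows that the mean score is at most $\phi$. Hence $\phi\ge D/(2+D)$. A fresh gene has $\E(1-q^2)=2/3$, so $\sigma^2\ge\langle\sum_i(1-q_i^2)\rangle\ge2N\phi/3$.

(c) Here $c$ denotes positive constants that depend only on $T$ and $D$, and ``typically'' means with probability tending to 1 as $N\to\infty$, uniformly in the starting state. Let $\omega_t=-\sgn A(t)$ be the winning action. Choose $L\ge T$ with $\lambda^L<D+1/(2T-1)$.

First, at least $cN$ agents typically mutate within $L+1$ rounds. To see this, sample in advance the actions that each agent would take with its present gene. Let $y_0=0$ and $y_t=\lambda y_{t-1}+\omega_t/T$. Since $|y_{L+1}-\lambda y_L|=1/T$, one of $|y_L|$ and $|y_{L+1}|$ is at least $1/(2T-1)$. Until it mutates, an agent that always plays $\pm1$ has a score within $\lambda^t$ of $\pm y_t$. Hence, for one of the two signs, all agents whose sampled actions constantly have that sign must mutate.

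Let $U_\pm=\{i:\pm q_i\ge-1/2\}$. A member of $U_\pm$ samples the constant sequence $\pm1$ with probability at least $4^{-L-1}$. This proves the claim if both sets have at least $N/8$ members. Suppose instead that $|U_-|<N/8$, the other case being symmetric. The sampled actions then typically sum to more than $N/4$ in every round. Either $N/8$ agents mutate, or $\omega_t=-1$ throughout and the constant players in $U_+$ all mutate. In every case some round $t_0\le L+1$ typically contains at least $cN$ mutations.

Second, call an agent {\it pivotal} in a round if it will mutate exactly when it loses. Consider an agent that mutated at $t_0$. After $T$ losses its score would be below $D$. After $T$ wins it would be at least $1-2/e>D$. Changing one of the first $T-1$ payoffs shifts the final score by less than $2/T$, while changing the last shifts it by exactly $2/T$. Some pattern of the first $T-1$ payoffs therefore makes the agent pivotal in round $t_0+T$.

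For each fixed sequence of winning actions, these agents independently have probability at least $4^{-T}$ of drawing $1/4\le|q_i|\le1/2$ and playing the actions that produce their pattern. Take a union bound over the $2^{T-1}$ sequences. Typically, the set $R$ of all pivotal agents in round $t_0+T$ then satisfies
\[
\sum_{i\in R}q_i^2\ge cN,\qquad \sum_{i=1}^N(1-q_i^2)\ge cN .
\]

Third, condition on such a state, let $\mu=\sum_iq_i$, and fix a small $a>0$. If $|\mu|\ge a\sqrt{N\ln N}$, then $\E|A|\ge a\sqrt{N\ln N}$ in this round. Otherwise we use the Berry--Esseen theorem \cite{Feller}, by which the distribution function of $A$ is Gaussian up to an error $O(N^{-1/2})$. For small enough $a$, each winning action then has probability at least $N^{-1/4}$.

Let $\mu'(\omega)$ be the sum of the $q_i$ after this round if $\omega$ were declared the winner. It is a sum of $N$ independent bounded terms. Only pivotal agents are affected by $\omega$. Each keeps its gene with probability $(1+\omega q_i)/2$ and otherwise draws one of mean zero. Thus
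\[
\E\mu'(+1)-\E\mu'(-1)=\sum_{i\in R}q_i^2\ge cN .
\]
By Chebyshev's inequality, for one of the two values of $\omega$ we have $|\mu'(\omega)|\ge cN/4$ except with probability $O(1/N)$. That value is the actual winner with probability at least $N^{-1/4}$. So $\E|A|\ge cN^{3/4}/8$ in the next round.

In both cases, the expected sum of $|A|$ over any $L+T+2$ consecutive rounds is at least $(a/2)\sqrt{N\ln N}$ for large $N$.\done

In summary, we have solved the moving-average EMG with patient agents in the limit of long response time, and bounded its efficiency with nervous agents. We draw four conclusions.

(i) For $N\ge101$ and $T\to\infty$, the critical threshold is exactly $D_c=-\gamma\simeq-2\ln2/N$. Below it, mutations are exponentially rare in $T$. Above it, they occur at a rate at least of order $1/T$, and every gene value remains populated.

(ii) For $-1<D<D_c$, segregation is complete. With a mirror-symmetric initial distribution, $P(p)$ tends to atoms of weight $n/(2N)$ at $p=0,1$ and of weight $(n+1)/(2N)$ at $p=\gamma,1-\gamma$. No central peak survives. This state maximizes the smallest winning probability. It is not a Nash equilibrium, since a mixed agent could raise its winning probability from $(1-\gamma)/2$ to $1/2$ by becoming pure.

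(iii) Throughout this phase the efficiency tends to $2^{-2/(N-1)}N/(N-1)$. On average the minority falls short of its largest possible size by less than $0.2$ agents, compared with about $0.4\sqrt N$ for coin tossing. The gain from patience seen in \cite{HN04} can therefore grow without bound with $N$.

(iv) At fixed $T$ and $-1/(2T-1)<D\le1/4$, the shortfall exceeds that of coin tossing by a factor at least of order $\sqrt{\ln N}$.

These are statements about infinite-time averages, and the waiting times in the proof of Theorem 1 are exponential in $T$. That theorem does not describe the finite runs of \cite{HN04}, which have $T\ll N$. We have not derived the W and inverse-U shapes observed there. Populations with individual values of $T$ and $D$, and mutations restricted to small steps, also remain open.

\end{document}
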